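\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ale}{\lesssim}
\newcommand{\dD}{\widehat{D}}
\newcommand{\bD}{\overline{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\intto}{\int_{T_0}^t}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Time-dependent feeding in hyperbolic flow]{Time-Dependent Feeding and Sharp Gradient Bounds in Hyperbolic Flow for the 2d Euler Equation}
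\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study double-odd solutions of the two-dimensional Euler equation on the torus, in a box at a hyperbolic stagnation point. Hoang and Radosz proved that the vorticity gradient in a sufficiently small box grows at most exponentially if the incoming fluid obeys a time-independent gradient bound. We prove an estimate that allows the incoming gradient to grow arbitrarily. It shows that double-exponential growth in the box requires either double-exponential growth of the incoming gradient or an exponentially fast approach of vorticity to the inflow axis. For a large class of initial data this alternative holds with no assumption on the solution. For time-independent feeding we find the exact growth rate, and we show that under the Lipschitz feeding condition the gradient does not grow at all.
\end{abstract}

\maketitle

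\section{Introduction}

The vorticity gradient of a solution of the two-dimensional Euler equation
\begin{align}\label{euler}
\om_t+u\cdot\nabla\om=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\om,\qquad \nabla^\perp=(-\pa_2,\pa_1),
\end{align}
grows at most double-exponentially in time. Kiselev and \v Sver\'ak \cite{KS} showed that such growth occurs in a disk, and Zlato\v s \cite{Z2} attained the maximal rate in the half-plane. Both constructions use a hyperbolic stagnation point on the boundary.

On the torus the question is open. Denisov obtained superlinear growth \cite{D1}, and double-exponential growth on long finite time intervals \cite{D2} near the singular steady state of Bahouri and Chemin \cite{BC}. Exponential growth was obtained by Zlato\v s \cite{Z} for $C^{1,\ga}$ data and by Lei and Shi \cite{LS} for $C^1$ data. Recently Chen and Zhang \cite{CZ} constructed a smooth solution in the plane with double-exponential growth. It has infinite energy and consists of infinitely many distant components, each acting on its own time interval.

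The closest periodic analogue of the setting of \cite{KS} is that of double-odd solutions,
\begin{align*}
\om(-x_1,x_2,t)=\om(x_1,-x_2,t)=-\om(x_1,x_2,t).
\end{align*}
Hoang and Radosz \cite[Theorem 1.4]{HR} proved a conditional regularity theorem for this scenario. If the flow is hyperbolic near the origin and the fluid about to enter a small box at the origin satisfies
\begin{align}\label{HRfeeding}
|\pa_1\om|\le R\,x_2^{1-\al},\qquad |\pa_2\om|\le R
\end{align}
at all times, then the gradient in the box grows at most exponentially. To our knowledge this is the best result of its kind. A related exponential bound, for $|\om(x,t)|/|x|$ on the boundary near a corner, is due to Itoh, Miura and Yoneda \cite{IMY}. Katz and Tapay \cite{KT} study interior growth through a scale-by-scale model.

The theorem of \cite{HR} has three restrictions. First, $R$ is constant in time. Even linear growth of $R$, which a shear flow would produce, is left open there \cite[Remarks 2.1 and 7.3]{HR}. Second, the box is chosen small after $R$ has been given. Third, $0<\al<1/4$. The case $\al=0$, for which the heuristics of \cite{HR} predict a bounded gradient, is excluded \cite[Remark 4.6]{HR}. In this paper we prove an estimate in which $R$ is any nondecreasing function of time, the size of the box is unrelated to $R$, and $0\le\al\le1$.

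\subsection{Setup and feeding conditions}
Let $\om$ be the solution of \eqref{euler} on $\To=[-1,1)^2$ with double-odd initial data $\om_0\in C^1(\To)$, and let $K=\|\om_0\|_\infty>0$. Then $\om$ is $C^1$ in $(x,t)$, is double-odd, and vanishes on the axes, and $\nabla u$ is continuous. For $0<\de\le1/4$ put
\begin{align*}
D=(0,\de)^2,\qquad \dD=(0,2\de)\times(0,\de),\qquad G(t)=\|\nabla\om(\cdot,t)\|_{L^\infty(D)}.
\end{align*}
As in \cite{HR}, the set $\dD\setminus D$ is called the \emph{feeding zone}. We treat the initial data in the box as part of the feeding and write
\begin{align*}
\cF=\big((\dD\setminus D)\times[0,\infty)\big)\cup\big(D\times\{0\}\big).
\end{align*}

\begin{definition}
Let $\al\in[0,1]$. A nondecreasing function $R(t)$ is a \emph{feeding function of exponent $\al$} if
\begin{align}\label{feeding}
|\pa_1\om(x,t)|\le R(t)\,(x_2/\de)^{1-\al},\qquad |\pa_2\om(x,t)|\le R(t)\qquad\big((x,t)\in\cF\big).
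\end{align}
The \emph{layer parameter} of the solution is
\begin{align*}
H(t)=\max\Big\{1,\ \sup_{x\in\dD,\ 0\le s\le t}\frac{\de\,|\om(x,s)|}{K x_2}\Big\}.
\end{align*}
\end{definition}

Every solution has a feeding function of exponent $1$, and every $C^2$ solution has one of each exponent. The layer parameter involves no derivatives. It says that vorticity of size $K$ keeps a distance of order $\de/H(t)$ from the $x_1$-axis.

\subsection{The hyperbolic scenario}
By symmetry,
\begin{align*}
u_1=-x_1Q_1(x,t),\qquad u_2=x_2Q_2(x,t),\qquad \nabla u(0,t)=\diag(-\la(t),\la(t)),
\end{align*}
where $Q_1,Q_2$ are continuous and $Q_1(0,t)=Q_2(0,t)=\la(t)$. The accumulated strain at the origin is
\begin{align*}
\Lambda(t)=\int_0^t\la(s)\,ds.
\end{align*}
In \cite{HR} the flow is called hyperbolic near the origin if, for some $A,\beta_0,r_0>0$ and some $\al_0\in(0,1/4)$,
\begin{align}\label{HRhyp}
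Q_i(x,t)+A|x|^{1-\al_0}M(x,t)\ge\beta_0\qquad(x\in[0,r_0]^2,\ t\ge0,\ i=1,2),
\end{align}
where
\begin{align*}
M(x,t)=K+\max\big\{y_j^{\al_0}|\pa_j\om(y,t)|:\ j=1,2,\ \ 0\le y_1,y_2\le\max(x_1,x_2)\big\}.
\end{align*}
In a fixed box this condition loses its content once $M$ is large. For growing feeding, \cite[Remark 7.3]{HR} therefore proposes assuming at least that $Q_1,Q_2\ge\beta$ in the whole box, and possibly also that $-\pa_1u_1\ge\beta$. We need less, and our condition can be guaranteed by the choice of initial data.

\begin{definition}
Let $\beta>0$. The flow is \emph{sectorially $\beta$-hyperbolic} in $D$ on $[0,T]$ if for all $(x,t)\in\bD\times[0,T]$
\begin{align*}
Q_1(x,t)\ge\beta\ \text{ when }x_2\le2x_1,\qquad Q_2(x,t)\ge\beta\ \text{ when }x_1\le2x_2.
\end{align*}
\end{definition}

\subsection{Main results}

\begin{thm}\label{main}
There is a universal constant $C_0$ with the following property. Suppose the flow is sectorially $\beta$-hyperbolic in $D$ on $[0,T]$, and let $R(t)$ be a feeding function of exponent $\al\in[0,1]$. Put
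\begin{align*}
\kappa=\frac{C_0K}{\beta},\qquad N(t)=\Big(2+\frac{\de R(t)}{K}\Big)^{C H(t)^\kappa},
\end{align*}
with a suitable $C$ depending only on $\al$ and $\beta/K$. Then for $t\in[0,T]$
\begin{gather}
G(t)\le N(t)\,R(t)\,e^{\al\Lambda(t)},\label{mainG}\\
\beta\le\la(t)\le C_0K\big(1+\log(H(t)/\de)\big),\label{mainla}\\
|\om(x,t)-\om(y,t)|\le K N(t)\,(|x-y|/\de)^{1/2}\qquad(x,y\in D).\notag
\end{gather}
If $\al\le1/2$, then also $|\pa_2\om(x,t)|\le N(t)R(t)$ in $D$.
\end{thm}

\begin{cor}\label{cor}
Suppose the hypotheses of Theorem \ref{main} hold for every $T$.
\begin{enumerate}
\item[(a)] We have
\begin{align*}
\limsup_{t\to\infty}\frac{\log\log(e+G(t))}{t}\le\limsup_{t\to\infty}\frac{\log\log(e+R(t))}{t}+\kappa\limsup_{t\to\infty}\frac{\log H(t)}{t}.
\end{align*}
\item[(b)] If $H$ is bounded and $R$ grows at most exponentially, then $G$ grows at most exponentially.
\item[(c)] If $Q_2\ge0$ in $D$ at all times, then $H(t)\le\max\{1,\de R(t)/K\}$. In that case $\log(2+R(t))=o(t)$ implies $\log\log(e+G(t))=o(t)$, and $R(t)=O(t^k)$ implies
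\begin{align*}
G(t)\le\exp\big(C'(t^{k\kappa}+\al t)\log t\big)\qquad(t\ge2)
\end{align*}
for some constant $C'$.
\end{enumerate}
\end{cor}

Part (c) applies whenever $Q_1,Q_2\ge\beta$ in the box. Under the weaker of the two hypotheses proposed in \cite[Remark 7.3]{HR}, it thus excludes double-exponential growth for every subexponential feeding. The next theorem replaces hyperbolicity by a condition on the initial data.

\begin{thm}\label{data}
There are universal constants $\mu_0,c_0>0$ with the following property. Suppose that $\om_0\ge0$ on $[0,1]^2$, that
\begin{align*}
\mu:=\big|\{x\in[0,1]^2:\om_0(x)<K/2\}\big|\le\mu_0,
\end{align*}
and that $\de\le\sqrt\mu$. Then the flow is sectorially $\beta$-hyperbolic in $D$ for all times, with $\beta=\frac K8\log\frac1\mu$, so that Theorem \ref{main} and Corollary \ref{cor} apply. If moreover $|\om|\le K\mu^{-c_0}x_2/\de$ on $\cF$, then $H(t)\le\mu^{-c_0}$ for all $t$.
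\end{thm}

For these data Corollary \ref{cor}(a) is unconditional: double-exponential growth in the box forces double-exponential growth in the feeding zone or exponential growth of $H$, along a sequence of times. Finally, we return to the hypotheses of \cite{HR}.

\begin{thm}\label{const}
Suppose \eqref{HRhyp} holds with some $\al_0\in(0,1/2]$. Let $\al\in[0,\al_0]$ and $R>0$. There is $\de_*>0$ such that, if $\de\le\de_*$ and \eqref{feeding} holds with the constant $R$, then
\begin{align*}
G(t)\le CR\,e^{\al\Lambda(t)}\le CR\,(e/\de)^{C_0\al Kt},\qquad \|\pa_2\om(\cdot,t)\|_{L^\infty(D)}\le CR
\end{align*}
for all $t\ge0$, with $C=C(\al,\beta_0/K)$. In particular, for $\al=0$ the gradient in $D$ is bounded for all times. If $\al>0$ and $|\om_0(s,s)|\ge cs^{2-\al}$ for some $c>0$ and all small $s>0$, then also $G(t)\ge c'e^{\al\Lambda(t)}$ for some $c'>0$ and all $t\ge0$.
\end{thm}

Theorem \ref{const} contains the main theorem of \cite{HR} (see Remark \ref{contains}). The data of \cite[Theorem 1.1(i)]{Z}, with H\"older exponent $1-\al$, satisfy the condition on the diagonal. So if they have bounded feeding in such a box, they grow exactly like $e^{\al\Lambda(t)}$. Remark \ref{example} gives flows in the plane for which this rate is attained with no unverified hypothesis.

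\section{Gradient growth in the hyperbolic scenario}

This section explains the argument informally and is not used in the proofs. Take $\de=K=1$. A particle that enters the box at height $h$ at time $T_0$ is stretched by a factor close to $m=\exp\intto\la$, and it leaves when $m\approx1/h$. The basic observation of \cite{HR} is that the small factor $h^{1-\al}$ in \eqref{feeding} then compensates for all of the growth of $\pa_1\om$ except $m^\al$. The difficulty is to control the deviation
\begin{align*}
E(x,t)=\nabla u(x,t)-\nabla u(0,t)
\end{align*}
from the linear flow, because $E$ depends on the growing gradient.

We use two further observations. First, the vorticity carried by the particle is at most $Hh\ale H/m$, while its gradient is of order at most $m$. Hence the product $|\om||\nabla\om|$ does not see the stretching. The function $\om|\om|$ stays Lipschitz and $\om$ stays in $C^{1/2}$, however long the particles remain in the box. This is enough to control $E$, and it does not use the exponent $\al$.

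Second, $E$ is small within distance $1/H$ of the origin, where the vorticity is small. A particle spends a time of at most $2\beta^{-1}\log H$ in the rest of the box. Over such a time, the classical double-exponential estimate multiplies the logarithm of the gradient by $\exp(C\beta^{-1}\log H)=H^\kappa$. We make this precise with a Gronwall weight that depends on the position of the particle rather than on time.

\section{Notation}

\subsection{Normalization}
Replacing $\om(x,t)$ by $K^{-1}\om(\de x,t/K)$ changes $R$ into $\de R/K$ and $\beta$ into $\beta/K$, and it preserves $H$ and $\Lambda$ at corresponding times. Unless stated otherwise we work in these variables. Thus
\begin{align*}
|\om|\le1,\qquad D=(0,1)^2,\qquad \dD=(0,2)\times(0,1),
\end{align*}
and the torus is $[-1/\de,1/\de)^2$. We write
\begin{align*}
r(x)=\max\{|x_1|,|x_2|\},\qquad B(x,\rho)=\{y:r(y-x)\le\rho\},
\end{align*}
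and, for $x\in D$,
\begin{align*}
d(x)=1-x_2,\qquad \theta(x)=|x_1-x_2|/r(x).
\end{align*}
Matrices carry the operator norm. As in \cite{HR}, put
\begin{align*}
a=-\pa_1u_1,\qquad b=-\pa_2u_1,\qquad c=-\pa_1u_2.
\end{align*}
The functions $b$ and $c$ are odd in both variables. Along a particle trajectory $X$, the vector $\xi(t)=\nabla\om(X(t),t)$ solves
\begin{align}\label{ode}
\dot\xi=-(\nabla u)^T\xi=\begin{pmatrix}a&c\\ b&-a\end{pmatrix}\xi.
\end{align}

\subsection{Euler velocity field}
We have $u=\cK*\om$, where $\cK$ is $\nabla^\perp$ of the periodic Green function. That function is even in each variable and differs from $-\frac1{2\pi}\log|z|$ by a smooth function on the closed fundamental square. Hence $|\nabla^k\cK(z)|\le C|z|^{-1-k}$ there for $0\le k\le3$. These bounds are scale invariant, so $C$ does not depend on $\de$.

Fix $\chi\in C_c^\infty((-1,1)^2)$, even in each variable and equal to $1$ on $B(0,1/2)$. The letter $\rho$ in sums ranges over $1,\frac12,\frac14,\dots$. Put
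\begin{align*}
u^\rho=\big[(\chi(\cdot/\rho)-\chi(2\cdot/\rho))\cK\big]*\om,\qquad u^\infty=[(1-\chi)\cK]*\om.
\end{align*}
Each piece has the parities of $u$. We write $b^\rho,c^\rho,b^\infty,c^\infty$ for the corresponding pieces of $b$ and $c$.

\subsection{Convention for estimates}
In this section and the next, $f\ale g$ means $f\le Cg$ with a universal $C$. In Section \ref{secmain} constants may also depend on $\al$ and $\beta$, unless they are called universal. They never depend on $\de$, $R$, $H$ or $T$.

\begin{lem}\label{pieces}
We have $u=u^\infty+\sum_\rho u^\rho$ in $C^1$, and
\begin{align}
|\nabla^ku^\rho(x)|&\ale\rho^{1-k}\sup_{B(x,\rho)}|\om|&&(0\le k\le3),\label{p1}\\
|\nabla^ku^\rho(x)|&\ale\rho^{1-k}\sup_{B(x,\rho)}|\om-\om(x)|&&(1\le k\le3),\label{p2}\\
|\nabla^kc^\rho(x)|&\ale\rho^{-1-k}\int_{B(x,\rho)}|\pa_1\om|\,dy&&(0\le k\le2).\label{p3}
\end{align}
Moreover $|\nabla^2u^\infty|+|\nabla^3u^\infty|\ale1$ and $|\nabla u^\infty|\ale\log(1/\de)$.
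\end{lem}

\begin{proof}
The kernel of $u^\rho$ is smooth and supported in $B(0,\rho)$, and its $k$-th derivatives are $O(\rho^{-1-k})$. This gives \eqref{p1}. Its derivatives have mean zero, which gives \eqref{p2}, and hence convergence in $C^1$ since $\om$ is Lipschitz. For \eqref{p3}, put the derivative $\pa_1$ on $\om$. For $u^\infty$, integrate $|z|^{-1-k}$ over $1/2\le r(z)\le1/\de$.
\end{proof}

\section{Potential theory of $Q_1,Q_2$}

\subsection{A sufficient condition for hyperbolic flow}
In this subsection we use the original variables. We quote \cite[Lemma 2.1]{Z}, which refines the key lemma of \cite{KS}. If $\om$ is double-odd on $\To$, $|\om|\le K$ and $x\in(0,1/2]^2$, then
\begin{align}\label{key}
Q_j(x)=\frac4\pi\int_{[2x_1,1]\times[2x_2,1]}\frac{y_1y_2}{|y|^4}\,\om(y)\,dy+B_j(x)\qquad(j=1,2),
\end{align}
where
\begin{align*}
|B_1|\ale K\big(1+\log(1+x_2/x_1)\big),\qquad |B_2|\ale K\big(1+\log(1+x_1/x_2)\big).
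\end{align*}
The following consequence is obtained as in \cite{KS,Z}.

\begin{prop}\label{suff}
Let $\om_0,\mu,\de$ be as in Theorem \ref{data}, with $\mu_0$ small. Then the flow is sectorially $\beta$-hyperbolic in $D$ for all times, with $\beta=\frac K8\log\frac1\mu$.
\end{prop}

\begin{proof}
By symmetry and periodicity the flow preserves $[0,1]^2$. So at all times $\om\ge0$ on this square, and $\om\ge K/2$ outside a subset of measure $\mu$. For $x\in D$, the domain of integration in \eqref{key} contains $[2\sqrt\mu,1]^2$. On the latter square the kernel is at most $1/(16\mu)$, and its integral equals
\begin{align*}
\frac14\log\frac{(1+4\mu)^2}{16\mu}\ge\frac14\log\frac1{16\mu}.
\end{align*}
Since $|B_j|\ale K$ in the sector relevant for $Q_j$, we get $Q_j\ge\frac K{2\pi}\log\frac1\mu-CK\ge\beta$ there. The inequalities extend to $\bD$ by continuity.
\end{proof}

\subsection{Upper bounds}
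We return to the normalized variables and fix a time. Let $H\ge1$ be such that $|\om|\le Hx_2$ in $\dD$, and put
\begin{align*}
\varpi(s)=\min\{1,Hs\},\qquad \eps(s)=\varpi(s)^{1/2},\qquad \ell=1+\log H.
\end{align*}
Then $|\om(y)|\le\varpi(|y_2|)$ whenever $|y_1|\le2$, the case $|y_2|\ge1$ being trivial. So \eqref{p1} gives
\begin{align}\label{p4}
|\nabla^ku^\rho(y)|\ale\rho^{1-k}\varpi(\max\{y_2,\rho\})\qquad(y\in\bD,\ 0\le k\le3).
\end{align}
For $0<r\le1$ we have $r^{1/2}\le\eps(r)$ and
\begin{align}\label{sums}
\sum_{\rho<r}\varpi(\rho)\ale\ell\eps(r),\qquad \sum_{\rho\ge r}\frac r\rho\,\varpi(\rho)\ale\eps(r),\qquad \int_0^1\eps(s)\frac{ds}s=2+\log H.
\end{align}
The second bound follows from $\varpi(\rho)\le\eps(\rho)\le(\rho/r)^{1/2}\eps(r)$ for $\rho\ge r$.

\begin{lem}\label{upper}
Let $x\in D$ and $r=r(x)$.
\begin{enumerate}
\item[(a)] $|\la|\ale\ell+\log(1/\de)$.
\item[(b)] $|Q_2(x)-\la|\ale\ell\eps(r)$. If $x_2\le2x_1$, the same bound holds for $Q_1$.
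\item[(c)] Let $0<\sigma\le r$ and $L\ge1$, and suppose that $|\om(y)-\om(x)|^2\le L|y-x|$ for all $y\in B(x,\sigma)$. Then, with a universal constant $C_1$,
\begin{align*}
|E(x)|\le C_1\eps(r)\big(\ell+\log L+\log(r/\sigma)\big).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{p4}, $|\nabla u^\rho(0)|\ale\varpi(\rho)$, and summation gives (a).

Let $v=u^\infty+\sum_{\rho\ge r}u^\rho$. By \eqref{p4} and \eqref{sums}, $r|\nabla^2v|\ale\eps(r)$ on $[0,r]^2$, and $|\nabla v(0)-\nabla u(0)|\ale\ell\eps(r)$. Hence
\begin{align}\label{far}
|\nabla v(y)-\nabla u(0)|\ale\ell\eps(r)\qquad(y\in[0,r]^2).
\end{align}

(b) The quotient $v_2(x)/x_2$ is the mean of $\pa_2v_2$ over the segment from $(x_1,0)$ to $x$. By \eqref{far} it differs from $\la$ by $O(\ell\eps(r))$. For $x_2\le\rho<r$, the same formula and \eqref{p4} give $|u_2^\rho(x)|/x_2\ale\varpi(\rho)$. For $\rho<x_2$, \eqref{p4} with $k=0$ gives $|u_2^\rho(x)|/x_2\ale\rho\varpi(x_2)/x_2$. Summing over $\rho<r$ proves the bound for $Q_2$. For $Q_1$, use \eqref{far} on the horizontal segment, together with $\sum_{\rho<r}|u^\rho(x)|\ale r\varpi(r)$ and $x_1\ge r/2$.

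(c) Let $\sigma_0=\min\{\sigma,r/L\}$. The number of scales with $\sigma_0<\rho<r$ is $O(1+\log L+\log(r/\sigma))$, and each satisfies $|\nabla u^\rho(x)|\ale\varpi(r)\le\eps(r)$. By \eqref{p2},
\begin{align*}
\sum_{\rho\le\sigma_0}|\nabla u^\rho(x)|\ale(L\sigma_0)^{1/2}\le r^{1/2}\le\eps(r).
\end{align*}
Together with \eqref{far} this proves (c).
\end{proof}

\subsection{Propagation of the layer bound}
In two situations the layer parameter can be read off from the feeding.

\begin{lem}\label{layer}
Let $H_0\ge1$ and suppose $|\om|\le H_0x_2$ on $\cF\cap\{t\le T\}$. Then $H(T)\le H_0$ if one of the following holds:
\begin{enumerate}
\item[(i)] $Q_2\ge0$ on $\bD\times[0,T]$;
\item[(ii)] $\la\ge C_2(1+\log H_0)$ on $[0,T]$, where $C_2$ is a universal constant.
\end{enumerate}
The assumption on $\cF$ always holds with $H_0=\max\{1,R(T)\}$.
\end{lem}

\begin{proof}
(i) Follow a particle backward from $(x,t)\in D\times[0,T]$. Its height does not increase, and it cannot meet the axes, which are invariant. So it reaches time $0$ or the side $x_1=1$ at a height at most $x_2$. Since $\om$ is transported, $|\om(x,t)|\le H_0x_2$.

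(ii) The function $H(t)$ is continuous, because $\om/x_2$ is a mean of $\pa_2\om$, and $H(0)\le H_0$. If $H(t)\le2H_0$, then Lemma \ref{upper}(b) gives $Q_2\ge0$ on $\bD\times[0,t]$, provided $C_2$ is large. Then (i) gives $H(t)\le H_0$. By continuity this holds up to time $T$.

The last statement follows by integrating $\pa_2\om$ from the $x_1$-axis.
\end{proof}

\section{Perturbation theory for a system of ordinary differential equations}

In this section $\la\ge0$ and $a,b,c$ are arbitrary continuous functions on an interval $[T_0,T_1]$, and $\xi$ solves the linear system in \eqref{ode}. Put
\begin{align*}
m(t)=\exp\intto\la\,ds,\qquad \eta=\left|\begin{pmatrix}a-\la&c\\ b&\la-a\end{pmatrix}\right|,\qquad I=\int_{T_0}^{T_1}\eta\,ds.
\end{align*}

\begin{lem}\label{odelem}
For $T_0\le s\le t\le T_1$,
\begin{align}
|\xi(t)|&\le e^I\,\frac{m(t)}{m(s)}\,|\xi(s)|,\label{ode1}\\
|\xi_2(t)|&\le e^I\Big(|\xi_2(T_0)|+\intto|b||\xi_1|\,d\tau\Big).\label{ode2}
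\end{align}
Let moreover $\al\in[0,1)$, $w_0>0$ and $w=w_0m$. Suppose that
\begin{align*}
|\xi_1(T_0)|\le Rw_0^{1-\al},\qquad |\xi_2(T_0)|\le R,\qquad \int_{\{w\le1\}}|c|\,w^{\al-1}\,ds\le Z.
\end{align*}
Then on $[T_0,T_1]$
\begin{align}\label{ode3}
\max\{w^{\al-1}|\xi_1|,\ |\xi_2|\}\le2e^{3I+Z}R\,m^\al\max\{1,w\}.
\end{align}
\end{lem}

\begin{proof}
The matrix in \eqref{ode} has norm at most $\la+\eta$, which gives \eqref{ode1}. Solving $\dot\xi_2=b\xi_1-a\xi_2$ for $\xi_2$ and using $a\ge-\eta$ gives \eqref{ode2}.

If $w_0\ge1$, then $|\xi(T_0)|\le2Rw_0$, and \eqref{ode1} gives $|\xi|\le2e^IRw$. This implies \eqref{ode3}.

Let $w_0<1$. Since $w$ is nondecreasing, $\{w\le1\}$ is an interval $[T_0,t_1]$. On it set
\begin{align*}
p=\frac{\xi_1}{w^{1-\al}m^\al}=\frac{\xi_1}{w_0^{1-\al}m},\qquad q=\frac{\xi_2}{m^\al}.
\end{align*}
Then
\begin{align*}
\dot p=(a-\la)p+c\,w^{\al-1}q,\qquad \dot q=b\,w^{1-\al}p-(a-\la)q-(1+\al)\la q.
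\end{align*}
Because $\la\ge0$ and $w\le1$,
\begin{align*}
\tfrac12\tfrac d{dt}(p^2+q^2)\le\big(2\eta+|c|w^{\al-1}\big)(p^2+q^2).
\end{align*}
Thus $(p^2+q^2)^{1/2}\le2e^{2I+Z}R$, which gives \eqref{ode3} on $[T_0,t_1]$. If $t>t_1$, then $w(t_1)=1$ and $m(t)/m(t_1)=w(t)$. Applying \eqref{ode1} with $s=t_1$ yields $|\xi(t)|\le2e^{3I+Z}R\,m(t)^\al w(t)$.
\end{proof}

\section{Main argument}\label{secmain}

\subsection{The main technical result}
Throughout this section we fix $\al\in[0,1]$, $\beta,T>0$ and constants $R\ge0$, $H\ge1$, and we assume:
\begin{enumerate}
\item[(i)] the flow is sectorially $\beta$-hyperbolic in $D$ on $[0,T]$;
\item[(ii)] $|\pa_1\om|\le Rx_2^{1-\al}$ and $|\pa_2\om|\le R$ on $\cF\cap\{t\le T\}$;
\item[(iii)] $|\om|\le Hx_2$ on $\dD\times[0,T]$.
\end{enumerate}
In particular $\la\ge\beta$. With $C_1$ from Lemma \ref{upper}(c), set
\begin{align*}
\ga=6C_1/\beta,\qquad \kappa=3\ga.
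\end{align*}
The symbol $\cN$ denotes a number of the form $(2+R)^{CH^\kappa}$, where $C=C(\al,\beta)$ may increase from one occurrence to the next. It absorbs $R$, $H$, constants, and fixed powers of itself.

For $(x,t)\in D\times[0,T]$ let $X$ be the trajectory with $X(t)=x$. Its \emph{entry time} $T_0\ge0$ is the smallest time such that $X(s)\in D$ for all $s\in(T_0,t]$. The axes are invariant and the flow points outward on the top side of $D$. So either $T_0=0$ or $X_1(T_0)=1$, and in both cases (ii) applies at $(X(T_0),T_0)$. Define
\begin{align*}
m(x,t)=\exp\intto\la(s)\,ds,\qquad I(x,t)=\intto|E(X(s),s)|\,ds.
\end{align*}
Note that $1\le m(x,t)\le e^{\Lambda(t)}$. Along a fixed trajectory these are the quantities $m$ and $I$ of the previous section, with $\eta=|E|$ and $T_1=t$.

\begin{thm}\label{tech}
For $t\in[0,T]$,
\begin{align}\label{holder}
|\om(y,t)-\om(z,t)|\le\cN|y-z|^{1/2}\qquad\big(y,z\in[-2,2]\times[-1,1]\big).
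\end{align}
For $(x,t)\in D\times[0,T]$ and $m=m(x,t)$,
\begin{gather}
\cN^{-1}\le\frac{m\,x_1}{X_1(T_0)}\le\cN,\qquad \cN^{-1}\le\frac{m\,X_2(T_0)}{x_2}\le\cN,\label{traj}\\
|\pa_1\om(x,t)|\le\cN R\,x_2^{1-\al}m^\al,\qquad |\pa_2\om(x,t)|\le\cN R\,m^\al.\label{grad}
\end{gather}
If $\al\le1/2$, then $|\pa_2\om(x,t)|\le\cN R$.
\end{thm}

\subsection{Estimates along particle trajectories}

\begin{lem}\label{ints}
A trajectory in $D$ meets the diagonal at most once, and it does so from below. For every Borel function $F\ge0$,
\begin{align}\label{int1}
\intto F(r(X))\,ds\le\frac2\beta\int_0^1F(r)\frac{dr}r.
\end{align}
Moreover,
\begin{gather}
\intto\eps(r(X))\Big(1+\log\frac1{\theta(X)}+\log\frac1{d(X)}\Big)ds\ale\ell,\label{int2}\\
\intto r(X)^{1/2}d(X)^{-1/2}\,ds\ale1.\label{int3}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta=\log(X_2/X_1)$. Whenever $|\zeta|\le\log2$, we have $\dot\zeta=Q_1+Q_2\ge2\beta$. So $\zeta$ takes each value in this range at most once, and it is increasing when it does. Below the diagonal $r(X)=X_1$ and $\frac d{ds}\log X_1\le-\beta$. Above it $r(X)=X_2$ and $\frac d{ds}\log X_2\ge\beta$. Changing variables on the two parts gives \eqref{int1}.

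Where $\theta(X)\ge1/2$ and $d(X)\ge1/2$, the integrals in \eqref{int2} and \eqref{int3} are controlled by \eqref{int1} and \eqref{sums}. If $\theta(X)<1/2$, then $|\zeta|<\log2$ and $\theta(X)=1-e^{-|\zeta|}\ge|\zeta|/2$. So the integral of $\log(1/\theta)$ over these times is $O(1)$. If $d(X)<1/2$, then $X_1\le2X_2$ and $\dot X_2\ge\beta/2$. So the integral of $d^{-1/2}$, and hence of $\log(1/d)$, over these times is $O(1)$. Since $\eps\le1$ and $r\le1$, the lemma follows.
\end{proof}

In the next lemma the stretching factor $m$ cancels. The bound on the entry height in its proof is a version of \cite[Lemma 6.7]{HR}.

\begin{lem}\label{product}
Let $J=\ell^2+\log(2+R)$. Then
\begin{align*}
|\nabla(\om|\om|)(x,t)|\le e^{CJ+I(x,t)}\qquad\big((x,t)\in D\times[0,T]\big),
\end{align*}
and $|\nabla(\om|\om|)|\le e^{CJ}$ in the feeding zone.
\end{lem}

\begin{proof}
By \eqref{ode1} and (ii),
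\begin{align}\label{crude}
|\nabla\om(x,t)|\le2R\,m\,e^{I(x,t)}.
\end{align}
By Lemma \ref{upper}(b) and \eqref{int2}, $\intto|Q_2-\la|\,ds\ale\ell^2$. Since $\dot X_2=Q_2X_2$, this gives $X_2(T_0)\le e^{C\ell^2}x_2/m$. Therefore
\begin{align*}
|\om(x,t)|=|\om(X(T_0),T_0)|\le HX_2(T_0)\le He^{C\ell^2}/m.
\end{align*}
Multiply the two bounds and use $\nabla(\om|\om|)=2|\om|\nabla\om$. In the feeding zone use (ii) and $|\om|\le1$.
\end{proof}

The function $|\nabla(\om|\om|)|$ is continuous and even in each variable. Also, for real $s_1,s_2$,
\begin{align}\label{sq}
|s_1-s_2|^2\le2\big|s_1|s_1|-s_2|s_2|\big|.
\end{align}
So Lemma \ref{product} turns a local bound on $I$ into the hypothesis of Lemma \ref{upper}(c).

\subsection{The estimate for $I$}

\begin{prop}\label{Ibound}
On $D\times[0,T]$ we have $I\ale I_*:=\ell JH^{2\ga}$.
\end{prop}

\begin{proof}
Let $\Phi(r)=\int_0^r\eps(s)\,ds/s$ and define on $D$
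\begin{align*}
\varphi(x)=\begin{cases}\ga\big(\Phi(1)-\Phi(x_1)\big),&x_2\le x_1,\\ \ga\big(\Phi(1)+\Phi(x_2)\big),&x_2>x_1.\end{cases}
\end{align*}
By \eqref{sums}, $0\le\varphi\le2\ga(2+\log H)$. Along a trajectory, $\frac d{ds}\varphi(X)\ge\ga\beta\,\eps(r(X))$, except at the crossing of the diagonal, where $\varphi(X)$ jumps upward. Since $\ga\beta=6C_1$,
\begin{align}\label{weight}
3C_1\intto\eps(r(X))\,e^{\varphi(X)}\,ds\le\tfrac12e^{\varphi(x)}.
\end{align}
Set
\begin{align*}
Y=\sup_{D\times[0,T]}I(x,t)\,e^{-\varphi(x)}.
\end{align*}
This number is finite, because $\nabla u$ is bounded for $t\le T$.

Let $x\in D$ lie off the diagonal, write $r=r(x)$, and put
\begin{align*}
\sigma=\frac{r\,\theta(x)\,d(x)}{4+2\ga}.
\end{align*}
For $y\in B(x,\sigma)$ let $y^*=(|y_1|,|y_2|)$, so that $y^*\in B(x,\sigma)$. Since $\sigma\le d(x)$ and $2\sigma<|x_1-x_2|$, the point $y^*$ lies in the closure of $\dD$ and on the same side of the diagonal as $x$. If $y^*\in D$, then $\eps\le1$ gives
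\begin{align*}
|\varphi(y^*)-\varphi(x)|\le\ga\,\big|\log(r(y)/r)\big|\le2\ga\sigma/r\le1,
\end{align*}
and hence $I(y^*,t)\le3Ye^{\varphi(x)}$. By Lemma \ref{product} and \eqref{sq}, the hypothesis of Lemma \ref{upper}(c) holds on $B(x,\sigma)$ with
\begin{align*}
\log L=CJ+3Ye^{\varphi(x)}.
\end{align*}
Consequently
\begin{align*}
|E(x,t)|\le C\eps(r)\Big(J+\log\frac1{\theta(x)}+\log\frac1{d(x)}\Big)+3C_1Y\eps(r)e^{\varphi(x)}.
\end{align*}

We integrate this along a trajectory, which is on the diagonal at one time at most. By \eqref{int2} and \eqref{weight},
\begin{align*}
I(x,t)\le C\ell J+\tfrac12Ye^{\varphi(x)}\qquad\big((x,t)\in D\times[0,T]\big).
\end{align*}
As $\varphi\ge0$, it follows that $Y\le C\ell J+Y/2$, so $Y\ale\ell J$. Finally, $e^\varphi\le e^{4\ga}H^{2\ga}$.
\end{proof}

\begin{cor}\label{firststep}
We have $e^{I}\le\cN$, and \eqref{holder} and \eqref{traj} hold.
\end{cor}

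\begin{proof}
Since $\ell^4\ale H^\ga$, we have $\ell I_*\ale H^\kappa\log(2+R)$. Thus $e^{C\ell I_*}\le\cN$, and in particular $e^I\le\cN$. Lemma \ref{product} and \eqref{sq} now give
\begin{align*}
|\om(y,t)-\om(z,t)|^2\le e^{CI_*}|y-z|\qquad\big(y,z\in[-2,2]\times[-1,1]\big),
\end{align*}
which implies \eqref{holder}. Applying Lemma \ref{upper}(c) again, with $\sigma=r(x)d(x)$, we obtain
\begin{align*}
|E(x,t)|\ale\eps(r(x))\Big(I_*+\log\frac1{d(x)}\Big)\qquad(x\in D).
\end{align*}
The difference $\la-Q_1(x)$ is the mean of the entry $E_{11}$ over the segment from $(0,x_2)$ to $x$. Likewise $Q_2(x)-\la$ is the mean of $E_{22}$ over the segment from $(x_1,0)$ to $x$. On both segments the right-hand side above is largest at $x$, so it bounds $|Q_i(x)-\la|$ as well. By \eqref{int2}, $\intto|Q_i-\la|\,ds\ale\ell I_*$. Integrating $\dot X_1=-Q_1X_1$ and $\dot X_2=Q_2X_2$ gives \eqref{traj}.
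\end{proof}

\subsection{Estimates for $b$ and $c$}
We suppress the time variable $t\in[0,T]$.

\begin{lem}\label{bc}
Let $x\in D$.
\begin{enumerate}
\item[(a)] $|b(x)|\le\cN\,(x_1/d(x))^{1/2}$.
\item[(b)] If $x_2\le1/2$, then $|c(x)|\le\cN\,x_2\log(e/x_2)$.
\item[(c)] Suppose that $|\pa_1\om(y)|\le\cN y_2^{3/4}y_1^{-1/4}$ for all $y\in\dD$. If $x_2\le1/2$, then $|c(x)|\le\cN\,x_2\,r(x)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
All pieces of $b$ and $c$ vanish on both axes. Hence $|b^\infty|+|c^\infty|\ale x_1x_2$ by Lemma \ref{pieces}.

(a) Let $d=d(x)$, and let $y$ lie on the segment from $(0,x_2)$ to $x$. The oscillation of $\om$ on $B(y,\rho)$ is at most $\cN(\rho/d)^{1/2}$. This follows from \eqref{holder} if $\rho\le d$, and from $|\om|\le1$ otherwise. By \eqref{p2} with $k=1,2$,
\begin{align*}
|b^\rho(x)|\le\cN\min\{1,x_1/\rho\}\,(\rho/d)^{1/2}.
\end{align*}
Summing over $\rho$ gives (a).

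(b) For $\rho\ge x_2$, \eqref{p4} with $k=2$ on the vertical segment gives $|c^\rho(x)|\ale x_2\varpi(\rho)/\rho\le Hx_2$. For $x_2^2\le\rho<x_2$, \eqref{p4} with $k=1$ gives the same bound. There are $O(\log(e/x_2))$ scales of these two kinds. By \eqref{p2} and \eqref{holder}, the scales $\rho<x_2^2$ contribute at most $\cN\sum_{\rho<x_2^2}\rho^{1/2}\ale\cN x_2$.

(c) The integral of $|s|^{-1/4}$ over any interval of length $2\rho$ is $O(\rho^{3/4})$. So for $y\in\bD$ with $y_2\le1/2$ and for $\rho\le1/2$, \eqref{p3} gives
\begin{align*}
|\nabla^kc^\rho(y)|\le\cN\rho^{3/4-k}\max\{y_2,\rho\}^{3/4}\qquad(k=0,1,2).
\end{align*}
Taking $k=0$, the scales $\rho<x_2$ contribute at most $\cN x_2^{3/2}$. For $x_2\le\rho\le1/2$, integrate $\pa_2c^\rho$ over the vertical segment, or $\pa_1\pa_2c^\rho$ over $[0,x_1]\times[0,x_2]$. This gives
\begin{align*}
|c^\rho(x)|\le\cN x_2\,\rho^{1/2}\min\{1,x_1/\rho\},
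\end{align*}
so these scales contribute at most $\cN x_2x_1^{1/2}$. The piece with $\rho=1$ is $O(x_1x_2)$ by \eqref{p1} with $k=3$.
\end{proof}

\subsection{Proof of the main technical theorem}

\begin{proof}[Proof of Theorem \ref{tech}]
By Corollary \ref{firststep}, only the gradient bounds remain. For $\al=1$, \eqref{grad} follows from \eqref{crude}.

Let $\al<1$. We first prove \eqref{grad} assuming that, for some $\nu=\nu(\al)>0$,
\begin{align}\label{cbound}
|c(y,s)|\le\cN y_2^{1-\al}r(y)^\nu\qquad(y\in D,\ y_2\le1/2,\ s\le T).
\end{align}
Fix a trajectory, and put $w_0=\cN_0X_2(T_0)$ and $w=w_0m$, where $\cN_0\ge1$ is a number of type $\cN$. By \eqref{traj}, $X_2\le\cN w/\cN_0$, with $\cN$ independent of $\cN_0$. We can therefore choose $\cN_0$, the same for all trajectories, so that
\begin{align*}
w\le1\quad\Longrightarrow\quad X_2\le1/2\ \text{ and }\ |c|\le w^{1-\al}r(X)^\nu.
\end{align*}
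By (ii) and \eqref{int1}, Lemma \ref{odelem} applies with $Z=2/(\beta\nu)$. With $\cN_0$ now fixed, \eqref{traj} gives $w(t)\le\cN x_2\le\cN$. Hence \eqref{ode3} yields \eqref{grad}.

If $0<\al<1$, then Lemma \ref{bc}(b) gives \eqref{cbound} with $\nu=\al/2$, and \eqref{grad} is proved.

If $\al=0$, then (ii) also holds with the exponent $1/4$. By the case just proved, and since $m\le\cN/x_1$ by \eqref{traj},
\begin{align*}
|\pa_1\om(x,t)|\le\cN x_2^{3/4}x_1^{-1/4}\qquad(x\in D).
\end{align*}
The same bound holds in the feeding zone by (ii). Lemma \ref{bc}(c) now gives \eqref{cbound} with $\al=0$ and $\nu=1/2$. So \eqref{grad} holds for $\al=0$ too.

Finally, let $\al\le1/2$. Along a trajectory, $X_1^{1/2}m^\al\le(X_1m)^{1/2}\le\cN$ and $X_2^{1-\al}\le r(X)^{1/2}$. By Lemma \ref{bc}(a) and \eqref{grad},
\begin{align*}
|b||\xi_1|\le\cN R\,r(X)^{1/2}d(X)^{-1/2}.
\end{align*}
Now \eqref{ode2} and \eqref{int3} give $|\xi_2(t)|\le\cN R$.
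\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tech} on $[0,t]$ with the constants $R(t)$ and $H(t)$, use $m\le e^{\Lambda(t)}$, and undo the normalization. The upper bound in \eqref{mainla} is Lemma \ref{upper}(a). We take $C_0$ larger than both $18C_1$ and the constant in that bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{mainG}, \eqref{mainla} and the monotonicity of $H$,
\begin{align*}
\log(e+G(t))\le C'H(t)^\kappa\log(e+R(t))+C'\al t\,(1+\log H(t)),
\end{align*}
with $C'$ independent of $t$. This gives (b). The right-hand side is at most a constant times $(1+t)H(t)^\kappa\log(e+R(t))$, which gives (a). In (c), the bound on $H$ is Lemma \ref{layer}(i), and the other two claims follow by inserting it above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{data}]
The first statement is Proposition \ref{suff}. Put $c_0=1/(16C_2)$. If $\mu_0$ is small, then
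\begin{align*}
\la/K\ge\tfrac18\log\tfrac1\mu\ge C_2\big(1+c_0\log\tfrac1\mu\big).
\end{align*}
So Lemma \ref{layer}(ii) applies with $H_0=\mu^{-c_0}$.
\end{proof}

For the lower bound we follow a particle that starts on the diagonal, as in \cite{Z}. The estimate \eqref{traj} makes that argument sharp at every time.

\begin{prop}\label{lower}
Suppose the hypotheses of Theorem \ref{main} hold for every $T$, with $0<\al<1$ and with $R$ and $H$ bounded. If $|\om_0(s,s)|\ge cs^{2-\al}$ for some $c>0$ and all small $s>0$, then $G(t)\ge c'e^{\al\Lambda(t)}$ for some $c'>0$ and all $t\ge0$.
\end{prop}

\begin{proof}
We use the normalized variables. Let the assumption on $\om_0$ hold for $s\le s_0\le1$. Let $\cN_1\ge1$ be the constant in \eqref{traj}, which now does not depend on $T$. Given $t$, consider the particle with
\begin{align*}
X(0)=(s,s),\qquad s=\frac{s_0}{2\cN_1}\,e^{-\Lambda(t)}.
\end{align*}
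It cannot leave $D$ through the right side, where $Q_1>0$. As long as it stays in $D$ during $[0,t]$, \eqref{traj} gives $X_2\le1/2$. So it stays in $D$ up to time $t$, and $X_1(t)\le\cN_1se^{-\Lambda(t)}$. Since $\om$ vanishes on the $x_2$-axis,
\begin{align*}
G(t)\ge\frac{|\om_0(s,s)|}{X_1(t)}\ge\frac{c}{\cN_1}\,s^{1-\al}e^{\Lambda(t)}=c'e^{\al\Lambda(t)}.
\end{align*}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
We use the original variables. Assume $\de\le\min\{1/4,r_0,K/R\}$, and suppose that
\begin{align}\label{boot}
Q_1,Q_2\ge\beta_0/2\qquad\text{on }\bD\times[0,T].
\end{align}
Since $\de R/K\le1$, Lemma \ref{layer}(i) gives $H(T)=1$. So Theorem \ref{tech} applies with $\cN$ bounded in terms of $\al$ and $\beta_0/K$ only. From \eqref{traj}, \eqref{grad} and the last assertion of that theorem we obtain
\begin{align*}
(x_1/\de)^\al|\pa_1\om|\le C_*R,\qquad |\pa_2\om|\le C_*R\qquad\text{on }D\times[0,T],
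\end{align*}
with $C_*=C_*(\al,\beta_0/K)\ge1$. Since $\al\le\al_0$, it follows that $M\le K+C_*R$ on $\bD\times[0,T]$. At $t=0$ this bound on $M$ follows directly from \eqref{feeding}.

Choose $\de_*\le\min\{1/4,r_0,K/R\}$ so that
\begin{align*}
A(2\de_*)^{1-\al_0}(K+C_*R)\le\beta_0/4.
\end{align*}
Then \eqref{HRhyp} gives $Q_i\ge3\beta_0/4$ on $\bD$ at $t=0$, and on $\bD\times[0,T]$ whenever \eqref{boot} holds. By continuity of $Q_i$, \eqref{boot} holds for every $T$. The upper bounds now follow from Theorem \ref{main} with $H=1$, and the lower bound follows from Proposition \ref{lower}.
\end{proof}

\begin{remark}\label{contains}
In \cite[Theorem 1.4]{HR} one has $\om_0\in C^2$ and $\al=\al_0<1/4$. The box is $(0,\de_1)\times(0,\de_2)$, and \eqref{HRfeeding} is assumed on $[\de_1,\de_1+\de_3)\times(0,\de_2)$ for a given $\de_3$. To deduce that theorem, take $\de_2=\de$ and $\de_1=\de/2$ with $\de\le\min\{\de_*,\de_3/2\}$. That box is contained in $D$, that feeding zone contains $\dD\setminus D$, and \eqref{HRfeeding} implies \eqref{feeding} there. Since $|\pa_1\om_0|\le Cx_2$ and $|\pa_2\om_0|\le Cx_1$, condition \eqref{feeding} also holds on $D\times\{0\}$ when $\de$ is small. So Theorem \ref{const} applies.
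\end{remark}

\begin{remark}\label{example}
On the torus, Proposition \ref{lower} is conditional on bounded feeding. In the plane the hypotheses can be verified. Consider the Euler flow with a background strain,
\begin{align*}
u=\la_0(-x_1,x_2)+\cK*\om,\qquad \cK=-\tfrac1{2\pi}\nabla^\perp\log|z|.
\end{align*}
Let $0<\al<1$. Take a double-odd $\om_0\in C_c^1((-1,1)^2)$ with $\|\om_0\|_\infty=1$, equal to a nonzero multiple of $x_1x_2|x|^{-\al}$ near the origin and smooth elsewhere. It satisfies \eqref{feeding} at $t=0$, with $\de=1$ and some $R\ge1$.

Apart from Proposition \ref{suff}, the torus entered our estimates only through Lemma \ref{pieces}. That lemma holds here if the linear field is included in $u^\infty$ and its last bound is replaced by $|\nabla u^\infty-\diag(-\la_0,\la_0)|\ale1$, which is valid because $\|\om\|_{L^1}\le4$. Lemma \ref{upper}(a) then becomes $|\la-\la_0|\ale\ell$.

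Let $\la_0\ge C(1+\log R)$ with a large universal $C$. Since $|\cK*\om|\ale1$, no particle leaves the strip $|x_1|<1$, so $\om=0$ in the feeding zone at all times. The continuity argument in Lemma \ref{layer}(ii) gives $H\le R$. Lemma \ref{upper}(b) then shows that the flow is sectorially $\la_0/2$-hyperbolic in $D$. By Theorem \ref{tech} and Proposition \ref{lower}, $G(t)$ lies between two positive multiples of $e^{\al\Lambda(t)}$ for all $t\ge0$.
\end{remark}

\begin{remark}
Our estimates do not bound the feeding itself, so they leave open whether double-exponential growth occurs on the torus. We also do not know whether the factor $H^\kappa$ in Theorem \ref{main} is necessary, or whether $H$ is controlled by the feeding outside the two cases of Lemma \ref{layer}.
\end{remark}

\end{document}
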